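\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\def\R{\mathbb{R}}
\def\PP{\mathbb{P}}
\def\EE{\mathbb{E}}
\def\cA{\mathcal{A}}
\def\dd{\mathrm{d}}
\def\ee{\mathrm{e}}
\def\eps{\varepsilon}

\begin{document}
\title{Exact asymptotics for sequential learning}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
  Bayesian agents with unbounded private signals act in sequence, each
  observing all earlier actions. We show that for every signal
  distribution the public log-likelihood ratio follows an explicit
  deterministic function, up to an error that tends to zero, and we
  characterize the functions that arise. For every symmetric signal
  distribution, and for asymmetric ones under a mild tail condition,
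  the same function gives the exact asymptotics of the probability of
  mistake. The Gaussian case settles a problem of Hann-Caruthers,
  Martynov and Tamuz. For arbitrary signals the formula for the
  probability of mistake can fail, and we find the optimal bound on
  the factor by which it does.
\end{abstract}

\maketitle

\section{Introduction}

People who learn from the choices of others may all end up making the
wrong choice~\cite{banerjee,bhw}. Smith and S{\o}rensen~\cite{ss}
showed that this cannot happen when private signals can be arbitrarily
strong: almost surely, only finitely many agents err. Their theorem
does not say how confident society is after $t$ agents have acted, or
how likely agent $t$ is to be wrong.

Hann-Caruthers, Martynov and Tamuz~\cite{hmt} took up both
questions. They proved that the log-likelihood ratio $\ell_t$ of the
public belief grows sub-linearly, and that it can be nearly
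linear. For continuous distributions with a convex and differentiable
tail, they determined $\ell_t$ up to a factor $1+o(1)$. This leaves an
unbounded factor of uncertainty in the weight that the public belief
puts on the wrong state. For the probability of mistake they gave a
lower bound of order $t^{-1-\eps}$ in the Gaussian case, and posed the
problem of finding a matching upper bound.

Our first main result determines $\ell_t$ up to an \emph{additive}
error that tends to zero, and does so for \emph{every} unbounded
signal distribution. It leads to a complete list of the possible
speeds of learning: up to a vanishing error, they are the concave
functions that tend to infinity sub-linearly.

Our second main result concerns the probability of mistake. It is
natural to guess that this probability is asymptotic to the weight
that the public belief \emph{typically} puts on the wrong state. The
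difficulty is that it equals the \emph{expected} weight, and the
expectation could be dominated by rare histories in which a long herd
has been overturned. We prove that the guess is correct for every
symmetric signal distribution, and for asymmetric ones that satisfy a
mild tail condition. For Gaussian signals with means $\pm1$ and
variance $\sigma^2$, agent $t$ errs with probability
\[
  (1+o(1))\exp\Big(-\frac{2\sqrt2}{\sigma}\sqrt{\log t}-\frac{2}{\sigma^2}\Big).
\]
This answers the question of~\cite{hmt}. Their lower bound cannot be
matched, since the true decay is slower than every power of $t$.

We then ask whether the guess holds with no assumption at all. It does
not. If the guess is of order $\ee^{-X}$, the truth can exceed it by a
factor that is almost as large as $X/\log X$. We prove that the factor
is always $o(X/\log X)$, and that no better bound is possible. In
particular, the logarithm of the probability of mistake is determined
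asymptotically for all signals. Finally, we obtain corresponding
results for the time of the last mistake.

\subsection{Related literature}

The closest paper is~\cite{hmt}. We take from it the model, the
comparison of the public belief with a differential equation, and the
decomposition of a history into runs and upsets. Earlier estimates for
particular signals are due to Chamley~\cite{chamley}. Rosenberg and
Vieille~\cite{rv}, who also use a differential equation, give an
integral criterion for the expected number of mistakes to be
finite. Their criterion decides whether the probabilities of mistake
are summable, whereas we estimate each term. Kavaler~\cite{kavaler}
bounds the time to learn uniformly over classes of thick-tailed
signals. Arieli, Babichenko, M\"uller, Pourbabaee and
Tamuz~\cite{abmpt} and Brandl, Huang and Jain~\cite{bhj} study the
expected number of mistakes under misspecification and under a
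planner's intervention, for private beliefs with power-law tails.

Bounds on the probability of mistake are known for other observation
structures. Lobel, Acemoglu, Dahleh and Ozdaglar~\cite{lado} and Tay,
Tsitsiklis and Win~\cite{ttw} consider agents who see one predecessor,
and Zhang, Chong, Pezeshki and Moran~\cite{zcpm} consider actions that
are observed with noise.

Our upper bounds follow the ``single big jump'' principle for
heavy-tailed sums, and our induction is modeled on the proof of
Kesten's bound; see~\cite{fkz}. That theory requires subexponential
distributions, and the lengths of runs need not be subexponential. The
main new ingredient, Lemma~\ref{lem:key}, replaces this assumption
with an estimate on how far the public belief jumps when a herd is
overturned.

\section{Model}

We use the setting and notation of~\cite{hmt}. The state $\theta$ is
uniform on $\{-1,+1\}$. Agents $t=1,2,\ldots$ receive signals $s_t$
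that are i.i.d.\ given $\theta$, with mutually absolutely continuous
conditional laws. Write
\[
  L_t=\log\frac{\PP(\theta=+1\mid s_t)}{\PP(\theta=-1\mid s_t)},
\]
and let $G_+$ and $G_-$ be the CDFs of $L_t$ in the two
states. Throughout the paper signals are \emph{unbounded}, meaning
that $0<G_\pm(x)<1$ for all $x\in\R$. We make no other standing
assumption; in particular, atoms are allowed. Signals are
\emph{symmetric} if the law of $L_t$ in state $+1$ is the law of
$-L_t$ in state $-1$.

Agent $t$ sees $s_t$ and the earlier actions, and picks
$a_t\in\{-1,+1\}$ so as to maximize the probability that
$a_t=\theta$. Ties are broken in favor of $-1$. In terms of the public
log-likelihood ratio
\[
  \ell_t=\log\frac{\PP(\theta=+1\mid a_1,\ldots,a_{t-1})}
                  {\PP(\theta=-1\mid a_1,\ldots,a_{t-1})},
\]
she picks $+1$ exactly when $\ell_t+L_t>0$. A \emph{run} is a block of
equal consecutive actions, and an \emph{upset} is an action that
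differs from the previous one.

For $x\ge0$ put
\begin{align*}
  h_+(x)&=G_-(-x), & b_+(x)&=G_+(-x),\\
  h_-(x)&=1-G_+(x), & b_-(x)&=1-G_-(x).
\end{align*}
If $\ell_t=ax$ for a sign $a$, then agent $t$ takes the action $-a$
with probability $h_a(x)$ in state $-a$, and with probability $b_a(x)$
in state $a$. We write $u_t\sim v_t$ when $u_t/v_t\to1$.

\section{The speed of learning}

All of our results are stated in terms of two functions $f_+$ and
$f_-$. For each sign $a$ define
\[
  \lambda_a(x)=-\log(1-h_a(x)),\qquad
  H_a(x)=\int_0^x\frac{\dd y}{\lambda_a(y)},\qquad
  f_a=H_a^{-1},
\]
and let $f=\min\{f_+,f_-\}$. The function $\lambda_a$ is finite,
positive and non-increasing, and tends to zero. Hence each of
$f_+,f_-,f$ is increasing, concave and Lipschitz, vanishes at $0$,
tends to infinity, and has slope tending to zero.

\subsection{Long-term behavior of the public belief}

Our first main result says that early actions leave no trace in the
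public log-likelihood ratio, even at constant order.

\begin{theorem}\label{thm:belief}
  For every signal distribution, with probability $1$,
  \[
    \lim_{t\to\infty}\big(\ell_t-\theta f_\theta(t)\big)=0.
  \]
\end{theorem}

Theorem~3 of~\cite{hmt} states, under regularity conditions, that
$\ell_t\sim g(t)$ in state $+1$ whenever $g'=h_+(g)$ for large
$t$. Since $\lambda_+\sim h_+$, any such $g$ satisfies
$H_+(g(t))\sim t$, and so $g\sim f_+$ by concavity. Thus
Theorem~\ref{thm:belief} removes the hypotheses of that theorem and
sharpens its conclusion.

The properties of $f_\pm$ listed above are the only constraints on the
speed of learning.

\begin{theorem}\label{thm:speeds}
  Let $g_+,g_-\colon[0,\infty)\to\R$ be concave, with
  $g_\pm(t)\to\infty$ and $g_\pm(t)/t\to0$. Then there is a signal
  distribution for which $f_\pm(t)-g_\pm(t)\to0$. If $g_+=g_-$, it can
  be chosen symmetric.
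\end{theorem}

Together, these results turn Theorems~1 and~2 of~\cite{hmt} into a
characterization.

\subsection{The probability of mistake}

Let $p_t=\PP(a_t\ne\theta)$. An observer of $a_1,\ldots,a_t$ assigns
odds $\ee^{-|\ell_{t+1}|}$ to the event that $a_t$ is wrong. As
in~\cite{hmt}, this expresses $p_t$ through the public belief:
\begin{equation}\label{eq:pt}
  p_t=\EE\big(\ee^{-|\ell_{t+1}|}\,;\,a_t=\theta\big).
\end{equation}
Theorem~\ref{thm:belief} therefore suggests comparing $p_t$ with
\[
  p_t^*=\tfrac12\big(\ee^{-f_+(t)}+\ee^{-f_-(t)}\big),
\]
which lies between $\frac12\ee^{-f(t)}$ and $\ee^{-f(t)}$. The bound
$p_t\ge(1-o(1))p_t^*$ follows from Fatou's lemma. The work lies in the
upper bound.

Let $\xi,\xi'$ be independent with
$\PP(\xi>s)=\PP(\xi'>s)=\ee^{-f(s)}$ for $s\ge0$. The tail $\ee^{-f}$
is called \emph{subexponential} if
$\PP(\xi+\xi'>s)\sim2\PP(\xi>s)$ as $s\to\infty$.

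\begin{theorem}\label{thm:exact}
  Suppose that at least one of the following holds.
  \begin{enumerate}
  \item[(a)] Signals are symmetric or, more generally, $f_+-f_-$ is
    bounded.
  \item[(b)] The tail $\ee^{-f}$ is subexponential.
  \end{enumerate}
  Then $p_t\sim p_t^*$.
\end{theorem}

Condition (a) involves no regularity of the tails. Condition (b) holds,
for instance, if $x^\gamma h_+(x)$ and $x^\gamma h_-(x)$ are
eventually non-increasing for some $\gamma>0$.\footnote{In this case
  $H_a(x)\le(1+o(1))\,x/((1+\gamma)\lambda_a(x))$, so that
  $\limsup tf'(t)/f(t)<1$ and
  $\int_0^\infty\ee^{tf'(t)-f(t)}f'(t)\,\dd t<\infty$. Pitman~\cite{pitman}
  showed that, when $f'$ decreases to zero, finiteness of this
  integral implies that $\ee^{-f}$ is subexponential.}

\subsubsection{Gaussian signals and other examples}

\begin{corollary}\label{cor:examples}
  \leavevmode
  \begin{enumerate}
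  \item[(i)] If $s_t$ is normal with mean $\theta$ and variance
    $\sigma^2$, then $p_t\sim\ee^{-f(t)}$, where
    \[
      f_\pm(t)=f(t)=\frac{2\sqrt2}{\sigma}\sqrt{\log t}+\frac2{\sigma^2}+o(1).
    \]
  \item[(ii)] If $h_\pm(x)\sim c\,\ee^{-\alpha x}$ with $c,\alpha>0$,
    then $p_t\sim(c\alpha t)^{-1/\alpha}$.
  \item[(iii)] If $h_\pm(x)=cx^{-k}$ for large $x$, with $c>0$ and
    $k>1$, then $p_t\sim\exp\big(-(c(k+1)t)^{1/(k+1)}\big)$.
  \end{enumerate}
\end{corollary}

In case (iii) the bound proved in~\cite{hmt} is $p_t=O(t^{-2.1})$.

\subsection{Arbitrary signal distributions}

The hypothesis of Theorem~\ref{thm:exact} cannot be dropped. The next
theorem gives the worst case.

\begin{theorem}\label{thm:general}
  \leavevmode
  \begin{enumerate}
  \item[(i)] For every signal distribution,
    \[
      1-o(1)\le\frac{p_t}{p_t^*}\le o\Big(\frac{f(t)}{\log f(t)}\Big).
    \]
    In particular, $-\log p_t\sim f(t)$.
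  \item[(ii)] For every function $\omega\colon(0,\infty)\to(0,\infty)$
    that tends to zero at infinity there is a signal distribution such
    that, for infinitely many $t$,
    \[
      \frac{p_t}{p_t^*}\ge\omega(f(t))\,\frac{f(t)}{\log f(t)}.
    \]
  \end{enumerate}
\end{theorem}

We sketch the ideas behind Theorems~\ref{thm:exact}
and~\ref{thm:general}. The quantity $p_t^*$ accounts for histories in
which a wrong run starts early and survives until time $t$. The
competing histories have two or more long runs. When $f$ is strongly
concave, splitting a run in two is costly and these histories are
negligible. When $f$ is nearly linear, splitting is cheap, and there
are many places at which to split.

However, $f_a$ is nearly linear only where $h_a$ is nearly
constant. In that range, a signal that is strong enough to cause an
upset is usually much stronger than it needs to be. The next run then
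starts from a confident belief and is unlikely to be wrong. For
symmetric signals this effect always compensates for the lack of
concavity. For asymmetric signals the head start may be worth very
little, because beliefs of the opposite sign would have covered the
same distance quickly in any case. This is what happens in the example
of part (ii).

\subsection{The time to learn}

The \emph{time to learn} $T_L$ is the first time from which all
actions are correct. Put
$R_a(x)=\int_x^\infty b_a(y)/h_a(y)\,\dd y$.

\begin{theorem}\label{thm:time}
  For every signal distribution and every $t\ge1$,
  \[
    p_t\le\PP(T_L>t)\le2p_t.
  \]
  Moreover, $\EE(T_L)<\infty$ if and only if
  $\int_0^\infty\ee^{-x}/h_a(x)\,\dd x<\infty$ for both signs
  $a$. Under either condition of Theorem~\ref{thm:exact},
  \[
    \PP(T_L>t)\sim p_t^*+\tfrac12\big(R_+(f_+(t))+R_-(f_-(t))\big).
  \]
\end{theorem}

The integral condition is that of Rosenberg and Vieille~\cite{rv} for
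the number of mistakes, written in log-likelihood coordinates. In the
three cases of Corollary~\ref{cor:examples}, the ratio
$\PP(T_L>t)/p_t$ tends to $2$, $(1+2\alpha)/(1+\alpha)$ and $1$,
respectively.

\section{Conclusion}

A single integral of each tail of the signal distribution determines
the public log-likelihood ratio up to a vanishing error. It also
determines the probability of mistake and the tail of the time to
learn: up to a factor $1+o(1)$ for symmetric or subexponential tails
(with one further integral for the time to learn), and up to a factor
whose worst case we identify in general.

Our estimates of $p_t$ average over the two states. When one state is
learned much faster than the other, they do not give the asymptotics
of the smaller of the two conditional probabilities of mistake. We
leave that question open.

\newpage
\appendix

\section{Runs and the public belief}

Throughout the appendices, $C$ and $c$ are positive constants that
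depend only on the signal distribution and may change from line to
line. The same applies to the constants in $O(1)$. We omit the
subscript $a$ from $h_a,b_a,\lambda_a$ when the sign is fixed.

\subsection{Preliminaries}

Let $U$ have the law of $-aL_t$ in state $-a$. By Bayes' rule, the law
of $L_t$ in state $+1$ has density $\ee^x$ with respect to its law in
state $-1$. Therefore
\[
  h(x)=\PP(U\ge x),\qquad b(x)=\EE(\ee^{-U};U\ge x),
\]
with $U>x$ in place of $U\ge x$ when $a=-1$. It follows that $b/h$ is
non-increasing, that $b(0)/h(0)<1$, and that
\[
  \rho(x):=\ee^x\,b(x)/h(x)\in(0,1].
\]
It also follows that for $0\le x\le y$,
\begin{equation}\label{eq:bh}
  \ee^{-y}\big(h(x)-h(y)\big)\le b(x)-b(y)\le\ee^{-x}\big(h(x)-h(y)\big).
\end{equation}

Say that the process is at \emph{position} $(a,x)$, where $x\ge0$, if
the last action was $a$ and the public log-likelihood ratio is
$ax$. If the next action is $a$, the process moves to $(a,x+d(x))$,
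where
\[
  d(x)=\log\frac{1-b(x)}{1-h(x)}\ge0.
\]
Otherwise it moves to $(-a,-\log\rho(x))$. Thus the position after $t$
actions is $(a_t,|\ell_{t+1}|)$, which is the overturning principle
of~\cite{ss}. Positions form a Markov chain. We may start it at any
$(a,x)$, by taking the prior $\PP(\theta=-a)=1/(1+\ee^x)$ and a
fictitious action $a_0=a$. The original model starts at $(a,0)$, with
either sign.

Given a starting position $(a,x)$, define
\begin{gather*}
  x_0=x,\qquad x_{j+1}=x_j+d(x_j),\\
  h_j=h(x_j),\quad b_j=b(x_j),\quad \lambda_j=\lambda(x_j),\quad
  \rho_j=\rho(x_j),\\
  y_j=-\log\rho_j,\qquad \Lambda_n=x+\sum_{j<n}\lambda_j.
\end{gather*}
We use this notation in all that follows. The probability that the
next $n$ actions all equal $a$ is
\begin{equation}\label{eq:run}
  \ee^{x-\Lambda_n}\ \text{ in state }-a,\qquad
  \ee^{x_n-\Lambda_n}\ \text{ in state }a.
\end{equation}
Since $\ee^{-\Lambda_j}h_j=\ee^{-\Lambda_j}-\ee^{-\Lambda_{j+1}}$, we
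also have
\begin{equation}\label{eq:telescope}
  \sum_{j\ge n}\ee^{-\Lambda_j}h_j\le\ee^{-\Lambda_n}\le\ee^{-x}.
\end{equation}

\subsection{The belief along a run}

Let $\varphi^a_s(x)=f_a(H_a(x)+s)$ for $s,x\ge0$. These maps form a
semigroup in $s$. Each of them is non-decreasing and, as $f_a$ is
concave, $1$-Lipschitz in $x$. Also $\varphi_s^a(x)\ge f_a(s)\ge f(s)$.

\begin{lem}\label{lem:run}
  For all $x\ge0$,
  \begin{equation}\label{eq:d}
    \max\{c,1-\ee^{-x}\}\,\lambda(x)\le d(x)\le\lambda(x).
  \end{equation}
  Moreover, there is a bounded function $\eps(x)$, tending to zero as
  $x\to\infty$, such that for every position $(a,x)$ and every $n\ge0$,
  \begin{equation}\label{eq:flow}
    |x_n-\varphi^a_n(x)|\le\eps(x)\quad\text{and}\quad
    |\Lambda_n-\varphi^a_n(x)|\le\eps(x).
  \end{equation}
\end{lem}

\begin{proof}
  By convexity of $u\mapsto-\log(1-u)$,
  \[
    0\le\lambda-d=-\log(1-b)\le(b/h)\,\lambda.
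  \]
  Since $b(x)/h(x)\le\min\{b(0)/h(0),\ee^{-x}\}$, this
  gives~\eqref{eq:d}. The steps $x_{j+1}-x_j$ are at most
  $\lambda(0)$, and so
  \begin{equation}\label{eq:Lx}
    0\le\Lambda_n-x_n\le\sum_{j<n}\ee^{-x_j}\lambda_j
    \le C\sum_{j<n}\int_{x_j}^{x_{j+1}}\ee^{-u}\,\dd u\le C\ee^{-x}.
  \end{equation}

  We next compare one step of the recursion with $z=\varphi^a_1(x_j)$.
  As $\int_{x_j}^z\dd u/\lambda(u)=1$ and $\lambda$ is non-increasing,
  $\lambda(z)\le z-x_j\le\lambda_j$. If $x_{j+1}\ge z$, then
  $x_{j+1}-z\le\lambda_j-\lambda(z)\le\lambda_j-\lambda_{j+1}$. If
  $x_{j+1}<z$, then $z-x_{j+1}\le\lambda_j-d(x_j)$. In both cases
  \[
    |x_{j+1}-\varphi^a_1(x_j)|\le(\lambda_j-\lambda_{j+1})+(\lambda_j-d(x_j)).
  \]
  Using the semigroup and Lipschitz properties and summing,
  \begin{align*}
    |x_n-\varphi^a_n(x)|
    &\le\sum_{j<n}\big|\varphi^a_{n-j-1}(x_{j+1})
       -\varphi^a_{n-j-1}(\varphi^a_1(x_j))\big|\\
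    &\le\lambda(x)+(\Lambda_n-x_n).
  \end{align*}
  By~\eqref{eq:Lx}, we can take
  $\eps(x)=\lambda_+(x)+\lambda_-(x)+C\ee^{-x}$.
\end{proof}

The next lemma is known; see~\cite{ss} and~\cite[Proposition~7]{hmt}.
We include a proof that uses no regularity.

\begin{lem}\label{lem:herd}
  The number of upsets has finite expectation. With probability $1$,
  $a_t=\theta$ for all large $t$, and $|\ell_t|\to\infty$.
\end{lem}

\begin{proof}
  By~\eqref{eq:d}, $d$ is bounded away from zero on bounded sets, so
  $\Lambda_n\ge x_n\to\infty$. Condition on $\theta$.
  By~\eqref{eq:run}, a run of wrong actions ends almost surely.
  By~\eqref{eq:run} and~\eqref{eq:Lx}, a run of correct actions lasts
  forever with probability at least $\ee^{-C}$, wherever it
  starts. Hence the number of maximal correct runs is dominated by a
  geometric random variable, and the last of them is infinite.
\end{proof}

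\begin{proof}[Proof of Theorem~\ref{thm:belief}]
  Fix an outcome as in Lemma~\ref{lem:herd}. For every large $s$ and
  all $t\ge s$, \eqref{eq:flow} gives
  \[
    \big|\theta\ell_t-f_\theta\big(H_\theta(|\ell_s|)+t-s\big)\big|\le\eps(|\ell_s|).
  \]
  The slope of $f_\theta$ tends to zero, so a fixed shift of its
  argument changes its value by $o(1)$. Therefore
  $\limsup_t|\theta\ell_t-f_\theta(t)|\le\eps(|\ell_s|)$. Now let
  $s\to\infty$.
\end{proof}

\subsection{Prescribing the speed}

\begin{lem}\label{lem:realize}
  Let $\tilde\lambda_\pm\colon[1,\infty)\to(0,1/4]$ be non-increasing
  and tend to zero. There is an unbounded signal distribution such
  that $\lambda_a(x)=\tilde\lambda_a(x)$ at every continuity point
  $x>1$ of $\tilde\lambda_a$. It is symmetric if
  $\tilde\lambda_+=\tilde\lambda_-$.
\end{lem}

\begin{proof}
  Let $m_a$ be the measure on $(1,\infty)$ with
  $m_a((x,\infty))=1-\ee^{-\tilde\lambda_a(x)}$ at continuity
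  points. Its mass is at most $1/4$. For each sign $a$, let the signal
  take the values $-au$, $u>1$, according to $m_a(\dd u)$ in state
  $-a$ and according to $\ee^{-u}m_a(\dd u)$ in state $a$. This leaves
  masses $r_\pm\in[1/2,1]$ in the states $\pm1$, which we place at the
  point $\log(r_+/r_-)\in(-1,1)$. Then $L_t=s_t$, and the tails are as
  required.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:speeds}]
  The right derivative $g_a'$ is positive and non-increasing, and
  tends to zero. Apply Lemma~\ref{lem:realize} with
  $\tilde\lambda_a(x)=\min\{1/4,g_a'(g_a^{-1}(x))\}$ for $x\ge g_a(1)$,
  and $\tilde\lambda_a(x)=1/4$ otherwise. For large $x$, the convex
  functions $H_a$ and $g_a^{-1}$ have the same derivative almost
  everywhere, so they differ by a constant $t_a$. Hence
  $f_a(t)=g_a(t-t_a)=g_a(t)+o(1)$ for large $t$.
\end{proof}

\section{Upsets}

This appendix develops the tools for our upper bounds. Start the chain
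at $(a,x)$, and let $q(n;a,x)$ be the probability that $a_n\ne\theta$,
for $n\ge0$. In the original model, the Markov property gives, for
$1\le s\le t$,
\begin{equation}\label{eq:markov}
  p_t=\EE\,q(t-s;a_s,|\ell_{s+1}|).
\end{equation}
For a non-negative function $W(n,x)$, define
\[
  \cA W(n;a,x)=\sum_{j=0}^{n-1}\ee^{-\Lambda_j}h_j\,W(n-1-j,y_j).
\]

By~\eqref{eq:run}, the probability that $\theta=-a$ and that there is
no upset in $n$ steps is at most $\ee^{-\Lambda_n}$. The probability
that $\theta=-a$ and that the first upset occurs at step $j+1$ is at
most $\ee^{-\Lambda_j}h_j$. Replacing $\theta=-a$ by $\theta=a$
multiplies the latter probability by $\rho_j\le1$. Hence
\begin{equation}\label{eq:renewal}
  q(n;a,x)\le\ee^{-\Lambda_n}
  +2\sum_{j=0}^{n-1}\ee^{-\Lambda_j}h_j\,q(n-1-j;-a,y_j).
\end{equation}

\subsection{A comparison principle}

The next lemma reduces upper bounds on $q$ to finding a function that
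$\cA$ contracts at confident beliefs.

\begin{lem}\label{lem:compare}
  For every $K\ge1$ there is a $\zeta>0$ with the following
  property. Let $N\le\infty$, and let $W(n,x)>0$ be defined for
  integers $0\le n\le N$ and reals $x\ge0$. Suppose that for all such
  $n$, both signs $a$, and all $0\le y\le K\le x$,
  \begin{enumerate}
  \item[(W1)] $W(n,x)\le W(n,K)\le W(n,y)$;
  \item[(W2)] $W(0,K)\ge1$, and
    $\min\{1,W(n-1,K)\}\le\ee^\zeta W(n,K)$ if $n\ge1$;
  \item[(W3)] $\ee^{-\Lambda_n}\le W(n,x)/2$;
  \item[(W4)] $\cA W(n;a,x)\le W(n,x)/8$.
  \end{enumerate}
  Then $q(n;a,x)\le2W(n,x)$ for all $n\le N$ and all positions $(a,x)$.
\end{lem}

\begin{proof}
  Start at $(a,x)$ with $x<K$, and let $\tau\ge1$ be the number of
  steps until the second coordinate is at least $K$. By~\eqref{eq:d}
  there is an $m$, independent of $(a,x)$, such that $m$ repetitions of
  the last action achieve this. In either state these repetitions have
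  probability at least $\min_a(1-h_a(0))^m>0$. So $\tau$ has an
  exponential tail, uniformly in $(a,x)$, and we can choose $\zeta>0$
  such that $\EE\,\ee^{\zeta\tau}\le2$ for all these positions.

  We prove by induction on $n$ that $q(n;a,x)\le W(n,x)$ for $x\ge K$,
  and that $q(n;a,x)\le2W(n,K)$ for $x<K$. By (W1), these bounds imply
  $q\le2W$. Assume that they hold at all times smaller than $n$.

  If $x\ge K$, then~\eqref{eq:renewal}, (W3) and (W4) give
  \[
    q(n;a,x)\le\ee^{-\Lambda_n}+4\cA W(n;a,x)\le W(n,x).
  \]
  Suppose that $x<K$. Iterating (W2) gives
  $\min\{1,W(n-i,K)\}\le\ee^{\zeta i}W(n,K)$ for $0\le i\le n$, and in
  particular $1\le\ee^{\zeta n}W(n,K)$. By the Markov property at
  $\tau$, the induction hypothesis and (W1),
  \begin{align*}
    q(n;a,x)&\le\EE\big(\min\{1,W(n-\tau,K)\};\tau\le n\big)+\PP(\tau>n)\\
    &\le W(n,K)\,\EE\,\ee^{\zeta\tau}\le2W(n,K).\qedhere
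  \end{align*}
\end{proof}

\subsection{The size of the jump at an upset}

The following lemma makes precise the trade-off described after
Theorem~\ref{thm:general}. Where $\lambda_j$ is far from a given slope
$\eta$, the sequence $\Lambda_j-\eta j$ moves quickly. Where
$\lambda_j$ is close to $\eta$, the numbers $\rho_j$ are small on
average.

\begin{lem}\label{lem:key}
  Fix a position $(a,x)$, an integer $n\ge1$, and reals $\eta>0$ and
  $0<\beta\le1$. Put
  \[
    \psi_j=\Lambda_j-\eta j-\min_{0\le i\le n}(\Lambda_i-\eta i).
  \]
  Then, with $C$ depending only on the signal distribution,
  \[
    \sum_{j=0}^{n-1}h_j\min\{\rho_j,\beta\ee^{-\psi_j}\}\le C\sqrt\beta.
  \]
\end{lem}

\begin{proof}
  Let $\delta=\sqrt\beta/2$ and
  $J=\{0\le j<n:|\lambda_j-\eta|\le\delta\eta\}$.

  For $j\notin J$ we have
  $h_j\le\lambda_j\le(2/\delta)|\lambda_j-\eta|$. Now
  $\psi_{j+1}-\psi_j=\lambda_j-\eta\le\lambda(0)$, and
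  $|u|\le C|1-\ee^{-u}|$ for all $u\le\lambda(0)$. Hence
  \[
    h_j\ee^{-\psi_j}\le\frac C\delta\,\big|\ee^{-\psi_j}-\ee^{-\psi_{j+1}}\big|.
  \]
  The sequence $\psi_0,\ldots,\psi_n$ is concave and non-negative, so
  $\ee^{-\psi_j}$ has total variation at most $2$. The indices outside
  $J$ thus contribute at most $C\beta/\delta\le C\sqrt\beta$.

  Suppose that $J$ is non-empty. Since $\lambda_j$ is monotone, $J$ is
  an interval $\{j_0,\ldots,j_1\}$. On it
  $\eta/2\le\lambda_j\le3\eta/2$. So $\eta\le2\lambda(0)$, and for
  $j\in J$ we have $h_j\le2\eta$ and, by~\eqref{eq:d},
  $x_{j+1}-x_j\ge c\eta$. By~\eqref{eq:bh}, for $j\in J$,
  \begin{align*}
    h_j\rho_j&=\ee^{x_j}\Big(\sum_{i=j}^{j_1-1}(b_i-b_{i+1})+b_{j_1}\Big)\\
    &\le\sum_{i=j}^{j_1-1}\ee^{-c\eta(i-j)}(h_i-h_{i+1})+2\eta\,\ee^{-c\eta(j_1-j)}.
  \end{align*}
  For non-negative numbers, $\min\{u+v,w\}\le u+\sqrt{vw}$. Therefore
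  \[
    h_j\min\{\rho_j,\beta\}\le\sum_{i=j}^{j_1-1}\ee^{-c\eta(i-j)}(h_i-h_{i+1})
    +2\eta\sqrt\beta\,\ee^{-c\eta(j_1-j)/2}.
  \]
  Sum over $j\in J$. As $\eta$ is bounded, each geometric series is at
  most $C/\eta$, and the total is at most
  \[
    \frac C\eta(h_{j_0}-h_{j_1})+C\sqrt\beta.
  \]
  Finally,
  $h_{j_0}-h_{j_1}\le\lambda_{j_0}-\lambda_{j_1}\le2\delta\eta=\eta\sqrt\beta$.
\end{proof}

\section{Exact asymptotics of the probability of mistake}

We begin with the lower bound, which holds for all signals. Define
\begin{equation}\label{eq:Z}
  Z_t=\ee^{f(t)-|\ell_{t+1}|}\,\mathbf 1\{a_t=\theta\},\qquad
  Z_t^*=\ee^{f(t)-f_\theta(t)}\in(0,1].
\end{equation}
Then $\EE Z_t=\ee^{f(t)}p_t$ by~\eqref{eq:pt}, and
$\EE Z_t^*=\ee^{f(t)}p_t^*\ge1/2$. By Theorem~\ref{thm:belief},
$Z_t-Z_t^*\to0$ almost surely. Since $Z_t-Z_t^*\ge-1$, Fatou's lemma
gives
\begin{equation}\label{eq:lower}
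  \liminf_{t\to\infty}p_t/p_t^*\ge1.
\end{equation}

For the upper bound we find, under each condition of
Theorem~\ref{thm:exact}, a function $V$ such that
\begin{equation}\label{eq:contract}
  \lim_{x\to\infty}\ \sup_{n,a}\frac{\cA V(n;a,x)}{V(n,x)}=0.
\end{equation}

\begin{lem}\label{lem:symmetric}
  Suppose that $f_+-f_-$ is bounded, and let
  $V(n,x)=\exp(-f(f^{-1}(x)+n))$. Then $\ee^{-\Lambda_n}\le CV(n,x)$,
  and~\eqref{eq:contract} holds.
\end{lem}

This covers symmetric signals, for which $h_+=h_-$ outside a countable
set, and so $f_+=f_-$.

\begin{proof}
  Fix $(a,x)$ and $n\ge1$, and write $t_j=f^{-1}(x)+j$ and
  $T=t_n$. The number $x'=f(H_a(x))$ is $x+O(1)$, and
  $\varphi_j^a(x)=f(f^{-1}(x')+j)+O(1)$. The map
  $x\mapsto f(f^{-1}(x)+j)$ is $1$-Lipschitz by concavity. Together
  with~\eqref{eq:flow}, this shows that
  \begin{equation}\label{eq:Lf}
    \Lambda_j=f(t_j)+O(1),
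  \end{equation}
  which proves the first claim.

  Let $u_j=f^{-1}(y_j)$. By~\eqref{eq:Lf}, and since $f$ is Lipschitz,
  \[
    \frac{\cA V(n;a,x)}{V(n,x)}\le C\sum_{j<n}h_j\ee^{-\Delta_j},
    \qquad \Delta_j=f(t_j)+f(u_j+T-t_j)-f(T).
  \]
  We bound $\Delta_j$ from below in two ways.

  If $u_j\le t_j$, then concavity gives
  $f(u_j+T-t_j)-f(u_j)\ge f(T)-f(t_j)$, so $\Delta_j\ge y_j$. If
  $u_j>t_j$, then $\Delta_j\ge f(t_j)$ by monotonicity. Hence
  $\Delta_j\ge0$ and
  \begin{equation}\label{eq:first}
    \ee^{-\Delta_j}\le\rho_j+C\ee^{-\Lambda_j}.
  \end{equation}

  For the second bound, fix $M\ge1$ and assume that $x\ge M$. Let
  $r=f^{-1}(M)$, and choose an integer $m_0$, depending on $M$ but not
  on $x$ or $n$, such that $f(r+m)-f(m)\le1$ for $m\ge m_0$. Let
  $\eta=(f(T)-M)/(T-r)>0$ be the slope of the chord of $f$ over
  $[r,T]$. Both $t_j$ and $r+T-t_j$ lie in this interval, where $f$
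  lies above the chord. So for $0\le j\le n$,
  \[
    \tilde\psi_j:=f(t_j)-f(T)+\eta(T-t_j)\ge0,
  \]
  and, whenever $T-t_j=n-j\ge m_0$,
  \[
    f(u_j+T-t_j)\ge f(r+T-t_j)-1\ge M-1+\eta(T-t_j).
  \]
  Thus $\Delta_j\ge M-1+\tilde\psi_j$ for these $j$. Define $\psi_j$
  as in Lemma~\ref{lem:key}, and let $i$ be an index with
  $\psi_i=0$. By~\eqref{eq:Lf},
  $\tilde\psi_j\ge\tilde\psi_j-\tilde\psi_i\ge\psi_j-C$. Therefore
  \begin{equation}\label{eq:second}
    \ee^{-\Delta_j}\le C\ee^{-M}\ee^{-\psi_j}\qquad\text{for }j\le n-m_0.
  \end{equation}

  The indices $j>n-m_0$ contribute at most $m_0h(x)$ to the sum. For
  the others we combine~\eqref{eq:first} and~\eqref{eq:second}, and
  then apply~\eqref{eq:telescope} and Lemma~\ref{lem:key}:
  \begin{align*}
    \sum_{j<n}h_j\ee^{-\Delta_j}
    &\le m_0h(x)+C\sum_{j<n}h_j\ee^{-\Lambda_j}
      +C\sum_{j<n}h_j\min\{\rho_j,\ee^{-M-\psi_j}\}\\
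    &\le m_0h(x)+C\ee^{-x}+C\ee^{-M/2}.
  \end{align*}
  Let $x\to\infty$, and then let $M\to\infty$.
\end{proof}

The argument under condition (b) is a standard one for subexponential
distributions.

\begin{lem}\label{lem:subexp}
  Suppose that $\ee^{-f}$ is subexponential, and let
  $V(n,x)=\ee^{-f(n)}$. Then $\ee^{-\Lambda_n}\le CV(n,x)$,
  and~\eqref{eq:contract} holds.
\end{lem}

\begin{proof}
  The first claim follows from~\eqref{eq:flow}. For an integer
  $M\ge1$ put
  \[
    \gamma_M=\sup_{s\ge0}\frac{\PP(\xi>M,\ \xi'>M,\ \xi+\xi'>s)}{\PP(\xi>s)}.
  \]
  For $s\le M$ the ratio is at most $\PP(\xi>M)$. For $s>M$, the event
  in the numerator and the events $\{\xi\le M,\xi'>s\}$ and
  $\{\xi'\le M,\xi>s\}$ are disjoint subsets of $\{\xi+\xi'>s\}$, so
  the ratio is at most $\PP(\xi+\xi'>s)/\PP(\xi>s)-2\PP(\xi\le M)$.
  Hence $\gamma_M\to0$.

  Fix $(a,x)$ with $x\ge f(M)$, and $n\ge1$. Let $\chi$ be independent
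  of $\xi$, with $\PP(\chi=j)=\ee^{-\Lambda_j}h_j$ for $j\ge0$ and the
  remaining mass at $-\infty$. Then
  \[
    \cA V(n;a,x)=\PP(\chi\le n-1<\chi+\xi).
  \]
  If $\xi\le M$, this event forces $n-M\le\chi\le n-1$, which has
  probability at most $M\ee^{M\lambda(0)}h(x)\ee^{-\Lambda_n}$. For
  the case $\xi>M$, note that~\eqref{eq:telescope} and the first claim
  give $\PP(\chi>s)\le C\,\PP(\xi'>\max\{s,M\})$ for all real
  $s$. Conditioning on $\xi$, we get
  \[
    \PP(\xi>M,\ \chi+\xi>n-1)\le C\gamma_M\ee^{-f(n-1)}.
  \]
  Altogether $\cA V/V\le CM\ee^{M\lambda(0)}h(x)+C\gamma_M$. Let
  $x\to\infty$, and then let $M\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:exact}]
  Take $V$ from Lemma~\ref{lem:symmetric} or
  Lemma~\ref{lem:subexp}. In both cases $V$ is non-increasing in $x$,
  $V(n,x)\le\ee^{-f(n)}$, and $V(n-1,x)/V(n,x)\to1$ as $n\to\infty$.

  Choose $K\ge1$ such that $\cA V\le V/8$ for $x\ge K$, and take
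  $\zeta$ from Lemma~\ref{lem:compare}. Choose $n_0$ such that
  $V(n-1,K)\le\ee^\zeta V(n,K)$ for $n>n_0$. Finally, choose a constant
  $A$ so large that $W=AV$ satisfies (W3), and $W(n,K)\ge1$ for
  $n\le n_0$. Then (W1)--(W4) hold with $N=\infty$, and so $q\le2AV$.

  Substituting this in~\eqref{eq:renewal} and using~\eqref{eq:flow},
  \[
    q(n;a,x)\le\ee^{\eps(x)}\ee^{-f_a(n)}+4A\,\cA V(n;a,x).
  \]
  We use this bound for $x\ge K$, and $q\le2AV$ for $x<K$.
  By~\eqref{eq:contract}, there is a bounded function $\delta(x)$,
  tending to zero at infinity, such that
  \[
    q(n;a,x)\le\ee^{-f_a(n)}+\delta(x)\ee^{-f(n)}
  \]
  for all $n,a,x$. Fix $s$ and apply~\eqref{eq:markov}. Since
  $f_a(t)-f_a(t-s)\to0$,
  \[
    \limsup_{t\to\infty}\frac{p_t}{p_t^*}
    \le2\max_a\PP(a_s=a)+2\,\EE\,\delta(|\ell_{s+1}|).
  \]
  By Lemma~\ref{lem:herd} and bounded convergence, the right side
  tends to $1$ as $s\to\infty$. With~\eqref{eq:lower}, this proves the
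  theorem.
\end{proof}

\section{Arbitrary signal distributions}

\subsection{The upper bound}

\begin{proof}[Proof of Theorem~\ref{thm:general}(i)]
  The lower bound is~\eqref{eq:lower}. For the upper bound we apply
  Lemma~\ref{lem:compare} with $N=t$ and a function $W$ that depends on
  $t$. Let $K\ge1$ be a constant to be chosen later; the constants $C$
  do not depend on $K$ or $t$. Put
  \begin{gather*}
    X=f(t),\qquad \kappa=1/\log X,\\
    B_1=\tfrac12\log X,\qquad B_2=\log X+K,\qquad \eta_i=(X-B_i)/t.
  \end{gather*}
  We take $t$ so large that
  \begin{equation}\label{eq:large}
    K\le B_1,\qquad B_2<X,\qquad 2X^{-1/4}\le\kappa\ee^{-K}.
  \end{equation}
  Then $\kappa\le1$ and $0<\eta_2<\eta_1\le f(t)/t$, and the last
  quantity is bounded and tends to zero. With
  $w(x)=\min\{\ee^{-x},\ee^{-K}\}$, define
  \[
    V(n,x)=\begin{cases}
      w(x)\big(\ee^{-\eta_1n}+\kappa\ee^{-\eta_2n}\big)&\text{if }x\le B_1,\\
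      \big(\ee^{-x}+\ee^{-B_2}\big)\ee^{-\eta_2n}&\text{if }x>B_1.
    \end{cases}
  \]

  \emph{Step 1: two sums.} Fix $(a,x)$ and $1\le n\le t$. The function
  $s\mapsto\varphi_s^a(x)-\eta_is$ is concave, equals $x$ at $s=0$,
  and is at least $B_i$ at $s=t$. By~\eqref{eq:flow},
  \begin{equation}\label{eq:chord}
    \ee^{-\Lambda_j+\eta_ij}\le C\ee^{-\min\{x,B_i\}}
    \qquad\text{for }0\le j\le t.
  \end{equation}
  Define $\psi_j$ as in Lemma~\ref{lem:key}, with
  $\eta=\eta_i$. Applying~\eqref{eq:chord} at an index where $\psi$
  vanishes gives
  $\ee^{-\Lambda_j+\eta_ij}\le C\ee^{-\min\{x,B_i\}}\ee^{-\psi_j}$ for
  $j\le n$. Also
  $\ee^{-\psi_j}\min\{\rho_j,\beta\}\le\min\{\rho_j,\beta\ee^{-\psi_j}\}$.
  So that lemma yields, for $0<\beta\le1$,
  \begin{equation}\label{eq:Si}
    \begin{split}
      S_i(\beta)&:=\sum_{j<n}\ee^{-\Lambda_j}h_j\min\{\rho_j,\beta\}\,\ee^{-\eta_i(n-1-j)}\\
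      &\le C\sqrt\beta\,\ee^{-\min\{x,B_i\}-\eta_in}.
    \end{split}
  \end{equation}

  The second sum is
  \[
    S:=\ee^{-B_2}\sum_{j<n}\ee^{-\Lambda_j}h_j\,\ee^{-\eta_2(n-1-j)}.
  \]
  Let $v_j=\ee^{-\Lambda_j+\eta_2j}$. Then
  $h_jv_j=v_j-\ee^{-\eta_2}v_{j+1}\le v_j-v_{j+1}+\eta_2v_{j+1}$, and
  so
  \[
    \sum_{j<n}h_jv_j\le\ee^{-x}+\eta_2\sum_{j=1}^nv_j.
  \]
  By~\eqref{eq:chord} and $\eta_2n\le X$, this is at most
  $CX\ee^{-\min\{x,B_2\}}$. If $x\le B_1$, then~\eqref{eq:chord} with
  $i=1$ gives $v_j\le C\ee^{-x}\ee^{-(\eta_1-\eta_2)j}$. Since
  $\eta_2/(\eta_1-\eta_2)\le2\kappa X$, the bound then improves to
  $C\kappa X\ee^{-x}$. As $\ee^{-B_2}=\ee^{-K}/X$, we obtain
  \begin{equation}\label{eq:S}
    S\le C\ee^{-K}\ee^{-\eta_2n}\cdot\begin{cases}
      \kappa\ee^{-x}&\text{if }x\le B_1,\\
      \ee^{-\min\{x,B_2\}}&\text{if }x>B_1.
    \end{cases}
  \end{equation}

  \emph{Step 2: contraction.} Suppose first that $K\le x\le B_1$. For
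  all $m$ and $y$,
  \[
    V(m,y)\le w(y)\ee^{-\eta_1m}
    +\big(\kappa w(y)+\min\{\ee^{-y},X^{-1/2}\}+\ee^{-B_2}\big)\ee^{-\eta_2m}.
  \]
  Since $\ee^{-y_j}=\rho_j$, the bounds~\eqref{eq:Si}, \eqref{eq:S}
  and~\eqref{eq:large} give
  \begin{align*}
    \cA V(n;a,x)&\le S_1(\ee^{-K})+\kappa S_2(\ee^{-K})+S_2(X^{-1/2})+S\\
    &\le C\ee^{-K/2}\,V(n,x).
  \end{align*}
  Suppose next that $x>B_1$. For all $m$ and $y$ we also have
  $V(m,y)\le(2w(y)+\ee^{-B_2})\ee^{-\eta_2m}$, and therefore
  \[
    \cA V(n;a,x)\le2S_2(\ee^{-K})+S\le C\ee^{-K/2}\,V(n,x).
  \]
  We now fix $K$ so that $C\ee^{-K/2}\le1/8$ in both bounds.

  \emph{Step 3: conclusion.} Let $W=AV$ for a constant $A$. Condition
  (W4) holds by Step 2. Condition (W1) holds because, for $x>B_1$, we
  have $\ee^{-x}+\ee^{-B_2}\le2X^{-1/2}\le\kappa\ee^{-K}$.
  By~\eqref{eq:chord}, we can choose $A\ge\ee^K$, independent of $t$,
  so that (W3) holds. Then (W2) holds as soon as
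  $\eta_1\le\zeta$. Hence, for all large $t$,
  $q(n;a,x)\le2AV(n,x)$ for all $n\le t$.

  Fix $s$. As $\ell_{s+1}$ takes finitely many values,
  $|\ell_{s+1}|\le B_1$ for large $t$. By~\eqref{eq:markov},
  \[
    p_t\le2A\,\ee^{\eta_1s}\,\EE\big(\ee^{-|\ell_{s+1}|}\big)
    \Big(\sqrt X+\frac{\ee^KX}{\log X}\Big)\ee^{-X}.
  \]
  Thus
  \[
    \limsup_{t\to\infty}\ p_t\,\ee^{f(t)}\,\frac{\log f(t)}{f(t)}
    \le2A\ee^K\,\EE\big(\ee^{-|\ell_{s+1}|}\big).
  \]
  By Lemma~\ref{lem:herd}, the right side tends to zero as
  $s\to\infty$.
\end{proof}

\subsection{Optimality}

\begin{proof}[Proof of Theorem~\ref{thm:general}(ii)]
  We define $\tilde\lambda_\pm$ in stages, starting with
  $\tilde\lambda_\pm=1/4$ on $[1,K_1]$, where $K_1=2$. At stage $k$
  they have been defined on $[1,K]$, with $K=K_k$. Let
  $\mu=\min_a\tilde\lambda_a(K)$. Choose $X\ge\ee^2$ so large that
  $Y=3\log X$ satisfies $K+1\le Y\le X/4$, and that
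  $\omega\le\ee^{-K}/k$ on $[X-1,\infty)$. Choose an integer
  $t\ge XY/\mu$, and put $\eta=X/t\le\mu/Y$. Set $K_{k+1}=2X$ and
  \begin{align*}
    \tilde\lambda_+(x)&=\eta\,(1-x/X^2)\quad\text{for }K<x\le2X,\\
    \tilde\lambda_-(x)&=\begin{cases}
      \mu&\text{for }K<x\le Y,\\
      (X-Y)/t&\text{for }Y<x\le2X.
    \end{cases}
  \end{align*}
  The resulting functions are positive and non-increasing, and tend to
  zero. Take the signal distribution given by
  Lemma~\ref{lem:realize}. We estimate $p_t$ at the time $t$ of stage
  $k$, for large $k$. The constants $c$ and $C$ do not depend on $k$.

  First we locate $f(t)$. On $[0,X]$ we have
  $\lambda_+\ge\eta(1-1/X)$, so $H_+(X-1)\le t$. Also
  $H_-(X)\ge t$, while
  \[
    H_-(X-1)\le\frac Y\mu+\frac{X-1-Y}{X-Y}\,t
    \le\frac tX+t-\frac t{X-Y}\le t.
  \]
  Hence $X-1\le f(t)\le X$.

  For an integer $s\in[t/(2Y),t/Y]$, let $E_s$ be the event that the
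  first $s$ actions are $+1$ and the next $t-s$ are $-1$. These events
  are disjoint, and there are at least $t/(4Y)$ of them. Let
  $x_s,h_s,\rho_s,y_s,\Lambda_s$ refer to the starting position
  $(+1,0)$. Since $\lambda_+\ge\eta/2$ on $[0,X]$ and
  $\lambda_+\le\eta$ beyond $K$,
  \[
    \frac X{4Y}\le f_+(s)\le K+\eta s\le K+\frac XY.
  \]
  By~\eqref{eq:flow}, $\Lambda_s\le K+\eta s+C$, and
  $K+1\le x_s\le X$ when $k$ is large. It follows that
  $c\eta\le h_s\le\eta$ and that
  $h_+(x_s)-h_+(x_s+1)\ge\ee^{-1}\eta/X^2$. The first inequality
  in~\eqref{eq:bh} now gives $\rho_s\ge\ee^{-2}X^{-2}$, so that
  $y_s\le2\log X+2\le Y$.

  On $E_s$ the second run starts at position $(-1,y_s)$. Beyond $Y$ we
  have $\lambda_-\le(X-Y)/t$, so~\eqref{eq:flow} and $s\le t/Y$ give
  \[
    |\ell_{t+1}|\le Y+\frac{X-Y}t\,(t-s)+C\le X-\eta s+C.
  \]
  In state $-1$ the second run is correct, so by~\eqref{eq:run}
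  and~\eqref{eq:Lx} it survives with probability at least $c$. Thus
  \[
    \PP(E_s,\ \theta=-1)\ge c\,\ee^{-\Lambda_s}h_s\ge c\,\eta\,\ee^{-K-\eta s}.
  \]
  Multiplying by the value of $\ee^{-|\ell_{t+1}|}$ on $E_s$, we get
  \[
    \PP(E_s,\ \theta=+1)\ge c\,\eta\,\ee^{-K-X}.
  \]
  On this last event agent $t$ errs. Summing over $s$,
  \[
    p_t\ge c\,\ee^{-K}\,\frac XY\,\ee^{-X}
    \ge c\,k\,\omega(f(t))\,\frac{f(t)}{\log f(t)}\,p_t^*.
  \]
  Since $ck\ge1$ for all large $k$, the proof is complete.
\end{proof}

\section{The time to learn and the examples}

\begin{proof}[Proof of Theorem~\ref{thm:time}]
  Let $Q_a(x)$ be the probability, in state $a$, that an upset ever
  occurs from position $(a,x)$. By~\eqref{eq:run}
  and~\eqref{eq:telescope},
  \[
    Q_a(x)=\sum_{j\ge0}\ee^{x_j-\Lambda_j}b_j
    =\sum_{j\ge0}\ee^{-\Lambda_j}h_j\rho_j\le\ee^{-x}.
  \]
  We have $T_L>t$ exactly when either $a_t$ is wrong, or $a_t$ is
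  correct and an upset occurs later. Hence
  \begin{equation}\label{eq:TL}
    \PP(T_L>t)=p_t+\EE\big(Q_\theta(|\ell_{t+1}|);\,a_t=\theta\big).
  \end{equation}
  By~\eqref{eq:pt}, this lies between $p_t$ and $2p_t$.

  It follows that $\EE(T_L)<\infty$ if and only if
  $\sum_tp_t<\infty$. The substitution $t=H_a(x)$ shows that the
  integral condition in the theorem is equivalent to
  $\sum_tp_t^*<\infty$. So it is necessary,
  by~\eqref{eq:lower}. Conversely, given the actions up to and
  including the first one of a maximal run, the expected number of
  mistakes in that run is at most
  $\sum_{j\ge0}\ee^{-\Lambda_j}\le C\sum_{j\ge0}\ee^{-f(j)}$. The
  expected number of maximal runs is finite by Lemma~\ref{lem:herd},
  so the condition is sufficient.

  For the last claim, we first estimate $Q_a(x)$ as
  $x\to\infty$. Uniformly in $j$, we have $\ee^{x_j-\Lambda_j}\to1$
  by~\eqref{eq:Lx}, and $h_j/(x_{j+1}-x_j)\to1$ by~\eqref{eq:d}. So
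  \[
    Q_a(x)\sim\sum_{j\ge0}\frac{b_j}{h_j}\,(x_{j+1}-x_j).
  \]
  As $b/h$ is non-increasing, this Riemann sum differs from $R_a(x)$
  by at most $\lambda(x)b(x)/h(x)$. Therefore
  $Q_a(x)=R_a(x)+o(\ee^{-x})$. Note also that $R_a(x)\le\ee^{-x}$ and
  $|R_a(x)-R_a(y)|\le|\ee^{-x}-\ee^{-y}|$.

  Now assume that $p_t\sim p_t^*$, and recall~\eqref{eq:Z}. The
  difference $Z_t-Z_t^*$ is at least $-1$ and tends to zero almost
  surely, and its expectation tends to zero. So it tends to zero in
  $L^1$, and $(Z_t)$ is uniformly integrable. The random variables
  \[
    \ee^{f(t)}\Big(Q_\theta(|\ell_{t+1}|)\,\mathbf 1\{a_t=\theta\}
    -R_\theta(f_\theta(t))\Big)
  \]
  are bounded in absolute value by $Z_t+1$. They tend to zero almost
  surely, by Theorem~\ref{thm:belief} and the previous
  paragraph. Their expectations therefore tend to zero, and the claim
  follows from~\eqref{eq:TL}.
\end{proof}

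\begin{proof}[Proof of Corollary~\ref{cor:examples}]
  In each case the calculation below shows that $f_+-f_-\to0$, so
  Theorem~\ref{thm:exact}(a) applies.

  (i) Here $L_t=2s_t/\sigma^2$, so for both signs $U$ is normal with
  mean $2/\sigma^2$ and standard deviation $2/\sigma$. Write
  $x=2/\sigma^2+2z/\sigma$. The normal tail estimate gives
  $1/\lambda(x)\sim\sqrt{2\pi}\,z\ee^{z^2/2}$, and integration gives
  $H_a(x)\sim(2/\sigma)\sqrt{2\pi}\,\ee^{z^2/2}$. At $x=f_a(t)$ we
  thus have $z^2=2\log t+O(1)$, so $z=\sqrt{2\log t}+o(1)$.

  (ii) Here $H_a(x)\sim\ee^{\alpha x}/(c\alpha)$, so
  $f_a(t)=\alpha^{-1}\log(c\alpha t)+o(1)$.

  (iii) Since $0\le1/h-1/\lambda\le1$, we have
  $H_a(x)=x^{k+1}/(c(k+1))+O(x)$. Hence
  $(c(k+1)t)^{1/(k+1)}=f_a(t)+O(f_a(t)^{1-k})$, and the error tends to
  zero because $k>1$.
\end{proof}

It remains to verify the limits stated after
Theorem~\ref{thm:time}. Integration by parts gives
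\[
  \rho(x)=1-\int_0^\infty\ee^{-u}\,\frac{h(x+u)}{h(x)}\,\dd u.
\]
In the three cases of Corollary~\ref{cor:examples} this tends to $1$,
$\alpha/(1+\alpha)$ and $0$, by dominated convergence. Since
$R_a(x)=\int_x^\infty\ee^{-y}\rho(y)\,\dd y$, the quantity
$\ee^xR_a(x)$ has the same limit, and so $\PP(T_L>t)/p_t$ tends to one
plus this limit.

\end{document}
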